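\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Heis}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Uniform measures in the Heisenberg group]{A short classification of uniform measures in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chousionis, Magnani and Tyson on uniform measures in the first Heisenberg group with the Kor\'anyi metric: $1$-uniform measures live on horizontal lines, $2$-uniform measures on vertical lines, and $3$-uniform measures with vertically ruled support on vertical planes. A parity argument shows that an analytic arc in the support is isometric to an interval or to a snowflaked interval, and linear algebra identifies these arcs. No coefficient of a volume expansion has to be computed. We also give a self-contained proof of Merlo's theorem that the ruling hypothesis is unnecessary.
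\end{abstract}

\maketitle

\section{Introduction}

A nonzero Borel measure $\mu$ on a metric space $(X,d)$ is called \emph{$s$-uniform}, for some $s>0$, when
\begin{equation}\label{eq:uniform}
\mu(B(p,r))=c\,r^s\qquad\text{for all $p\in\spt\mu$ and $r>0$,}
\end{equation}
with $0<c<\infty$. We take balls to be closed.

Such measures arise by blowing up measures that have a density, which explains their role in the theorems of Marstrand \cite{Mar} and Preiss \cite{Pre}. In Euclidean space they are flat when $s=1$ or $s=2$ \cite{Pre}, but the light cone in $\R^4$ carries a $3$-uniform measure \cite{KoP}. Their supports are always real analytic varieties \cite{KiP}.

Our setting is the Heisenberg group $\Heis=\C\times\R$, with product
\[
(z,t)*(w,\tau)=(z+w,\;t+\tau+2\im(z\bar w)),
\]
identity $o$, dilations $\delta_r(z,t)=(rz,r^2t)$, and Kor\'anyi metric
\[
d(p,p')=\|p^{-1}*p'\|,\qquad \|(z,t)\|^4=|z|^4+t^2 .
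\]
An \emph{affine horizontal line}, \emph{affine vertical line} or \emph{affine vertical plane} is a left coset of $\R e\times\{0\}$, $\{0\}\times\R$ or $\R e\times\R$ respectively, where $e\in\C\setminus\{0\}$. We write $\cS^s$ for spherical Hausdorff measure. The following three statements are the main results of Chousionis, Magnani and Tyson \cite{CMT}.

\begin{theorem}\label{thmA}
Every $1$-uniform measure on $\Heis$ is a multiple of $\cS^1\restrict L$ for an affine horizontal line $L$.
\end{theorem}

\begin{theorem}\label{thmB}
Every $2$-uniform measure on $\Heis$ is a multiple of $\cS^2\restrict V$ for an affine vertical line $V$.
\end{theorem}

\begin{theorem}\label{thmC}
The support of a $3$-uniform measure $\mu$ on $\Heis$ is a real analytic variety of dimension two. If it is vertically ruled, then $\mu$ is a multiple of $\cS^3\restrict W$ for an affine vertical plane $W$.
\end{theorem}

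Merlo \cite{Mer} later showed that the support of a $3$-uniform measure lies in a quadric. Since \cite{CMT} excludes quadratic graphs, this completes the classification; see \cite[Theorem 8.4]{Mer} and the published version of \cite{CMT}.

\begin{theorem}\label{thmD}
Every $3$-uniform measure on $\Heis$ is a multiple of $\cS^3\restrict W$ for an affine vertical plane $W$.
\end{theorem}

The proofs in \cite{CMT} use \L ojasiewicz's stratification, the sub-Riemannian area formula, and three expansions of the measure of small balls. For Theorem \ref{thmB} the expansion is carried to order $r^{14}$, and the resulting nonlinear differential equations, one of fourth order, are shown to be incompatible. Theorem \ref{thmC} is deduced from a curvature equation and a Bernstein theorem. Another approach to the case $s=1$ is provided by Bate's classification of all $1$-uniform metric measure spaces \cite{Bat}. We know of no other proof of Theorem \ref{thmB}.

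We use none of these results. Apart from basic analysis, we need only the Hausdorff dimensions of $\Heis$ and of smooth surfaces in it. The argument runs as follows.

It is enough to find one flat piece of the support. Analytic continuation extends it to a whole line or plane, and Fubini's theorem then determines the measure. In particular, singular points of the support never have to be examined.

Suppose that the piece is an analytic arc $\gamma$, parameterized by $\mu$-length, and compare $d(\gamma(a),\gamma(b))^s$ with $|a-b|$. If their ratio is not identically $1$, symmetry of the distance makes the first correction term even in $b-a$, while uniformity makes it odd. Hence
\[
d(\gamma(a),\gamma(b))^s=|a-b|
\]
exactly (Proposition \ref{prop:parity}). For $s=1$ the arc is a geodesic, and so a horizontal segment. For $s=2$ the identity says that a curve in $\R^4$ and a curve in $\R^3$ have the same inner products. This confines seven functions of the parameter to a three-dimensional space, which is possible only for a vertical segment (Proposition \ref{prop:snow}). A vertically ruled support is the product of a line with the support of a $1$-uniform measure in the plane, to which the parity argument applies again.

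Propositions \ref{prop:parity} and \ref{prop:snow} are the new ingredients. The closest antecedent of the first that we know is the work of Laurain and Petrache \cite{LP} on Euclidean curves, which also exploits the cancellation between the two ends of a ball. Section \ref{sec:background} adapts known arguments, credited there. Theorems \ref{thmA}--\ref{thmC} are proved in Sections \ref{sec:one}--\ref{sec:ruled}. Section \ref{sec:general}, which is not needed for them, proves Theorem \ref{thmD} by the strategy of \cite{Mer} and \cite{CMT}, with shorter computations.

\section{Background}\label{sec:background}

Throughout, $\mu$ is $s$-uniform and $M=\spt\mu$. By the triangle inequality, $\mu(B(p,r))\le c(2r)^s$ for every $p$, whether or not $p\in M$.

\subsection{The Kor\'anyi metric in complex notation}

Let $\ip zw=\re(z\bar w)$. To points $p=(z,t)$ and $p'=(w,\tau)$ we attach the numbers $\zeta=|z|^2+it$ and $\eta=|w|^2+i\tau$. The group law gives
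\begin{equation}\label{eq:cygan}
\|p\|^2=|\zeta|,\qquad \|p*p'\|^2=|\zeta+\eta+2z\bar w|,\qquad d(p,p')^2=|\bar\zeta+\eta-2z\bar w|.
\end{equation}
Squaring the last formula, we obtain
\begin{equation}\label{eq:d4}
d(p,p')^4=|\zeta|^2+|\eta|^2+6|z|^2|w|^2-2t\tau-4\ip{z\zeta}{w}-4\ip{z}{w\eta}.
\end{equation}

\subsection{Comparison of measures}

In this subsection $X$ is $\Heis$ or the Euclidean plane $\C$. The argument is the usual proof of Christensen's uniqueness theorem \cite{Chr}.

Let $g\ge0$ be a bounded Borel function on $[0,\infty)$, with bounded support and positive integral. For a Radon measure $\nu$ put
\[
\nu_r(p)=r^{-s}\int g\bigl(d(p,p')^4/r^4\bigr)\,d\nu(p').
\]
By \eqref{eq:uniform}, on $M$ the function $\mu_r$ equals the constant $c_g=cs\int_0^\infty g(\rho^4)\rho^{s-1}d\rho$. Until Section \ref{sec:general} we take $g=\mathbf 1_{[0,1]}$, so that $\nu_r(p)=r^{-s}\nu(B(p,r))$ and $c_g=c$.

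\begin{lemma}\label{lem:fubini}
If $\spt\nu\subset M$ and $\varphi\in C_c(X)$, then $\displaystyle c_g\int\varphi\,d\nu=\lim_{r\to0}\int\varphi\,\nu_r\,d\mu$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int\varphi\,\nu_r\,d\mu=\int(\varphi\mu)_r\,d\nu$. As $r\to0$, the functions $(\varphi\mu)_r$ vanish outside a fixed compact set and converge to $c_g\varphi$ uniformly on $M$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\nu$ is $s$-uniform and $\spt\nu\subset M$, then $\nu$ is a multiple of $\mu$.
\end{corollary}

\begin{proof}
Normalize $\nu$ to have the same constant $c$. Then $\nu_r\le2^sc$ and $\nu_r\to c\mathbf 1_{\spt\nu}$ pointwise, so $\nu=\mu\restrict\spt\nu$ by Lemma \ref{lem:fubini}. The two measures give the same mass to arbitrarily large balls centered on $\spt\nu$. Hence they are equal.
\end{proof}

\subsection{Analytic patches in the support}

Now let $X=\Heis$. The next lemma and its proof are due to Kirchheim and Preiss \cite{KiP} in $\R^n$, and to Chousionis and Tyson \cite{CT} in $\Heis$. For $\lambda>0$ set
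\[
F_\lambda(p)=\int e^{-\lambda d(p,p')^4}\,d\mu(p').
\]

\begin{lemma}\label{lem:analytic}
$M$ is the zero set of a real analytic function $\Psi$ on $\R^3$.
\end{lemma}

\begin{proof}
Let the three real coordinates of $p$ range over a bounded subset of $\C^3$. The polynomial \eqref{eq:d4} is then $\|p'\|^4+O(1+\|p'\|^3)$. Thus $F_\lambda$ extends to an entire function, and for $1\le\lambda\le2$ it has local bounds depending only on $c$ and $s$.

For $p\in M$, \eqref{eq:uniform} gives $F_\lambda(p)=C\lambda^{-s/4}$ with $C=c\,\Gamma(1+s/4)$. For $p\notin M$, the function $\lambda\mapsto F_\lambda(p)$ is real analytic and decays exponentially, so it cannot agree with $C\lambda^{-s/4}$ on an interval. We may therefore take $\Psi=\int_1^2(F_\lambda-C\lambda^{-s/4})^2\,d\lambda$.
\end{proof}

\begin{corollary}\label{cor:piece}
Let $G$ be an affine horizontal line if $s=1$, an affine vertical line if $s=2$, and an affine vertical plane if $s=3$. If $M$ contains a nonempty relatively open subset of $G$, then $\mu$ is a multiple of $\cS^s\restrict G$.
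\end{corollary}

\begin{proof}
By analytic continuation $\Psi$ vanishes on $G$, so $G\subset M$. The measure $\cS^s\restrict G$ is a translate of Haar measure on a dilation invariant subgroup, and is $s$-uniform. Apply Corollary \ref{cor:unique}.
\end{proof}

By a \emph{patch} we mean a nonempty relatively open subset of $M$ that is an embedded real analytic submanifold of $\R^3$. Patches are found by the standard first step in stratifying an analytic set.

\begin{lemma}\label{lem:patch}
Every open set $O$ that meets $M$ contains a patch.
\end{lemma}

\begin{proof}
Consider pairs $(U,\Sigma)$, where $U\subset O$ is open and $\Sigma\subset U$ is an embedded analytic submanifold with $\emptyset\ne M\cap U\subset\Sigma$. One such pair is $(O,O)$. Choose a pair with $\dim\Sigma$ minimal, and shrink $U$ so that $\Sigma$ is a connected coordinate neighborhood.

If an analytic function $f$ on $\Sigma$ vanishes on $M\cap U$, then so do its first derivatives. Otherwise, near some point of $M$, the set $\{f=0\}$ would give a pair of smaller dimension. By induction all derivatives of $f$ vanish on $M\cap U$, so $f\equiv0$. Taking $f=\Psi|_\Sigma$ gives $\Sigma=M\cap U$.
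\end{proof}

\begin{lemma}\label{lem:dimension}
We have $s\in\{1,2,3,4\}$. If $s=3$, every patch is a surface. If $s\in\{1,2\}$, there is a patch with an analytic parameterization $\gamma$ by an open interval such that
\begin{equation}\label{eq:E}
d(\gamma(a),\gamma(b))^s=|a-b|\,E(a,b),\qquad\text{with $E$ positive and real analytic.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:uniform} and the mass distribution principle, every patch has Hausdorff dimension $s>0$. Open subsets of $\Heis$ have Hausdorff dimension $4$, and smooth surfaces have Hausdorff dimension $3$ \cite[0.6.B]{Gro}. It remains to consider a one-dimensional patch, with a regular analytic parameterization $\gamma=(z,t)$. Write
\[
\gamma(a)^{-1}*\gamma(b)=\bigl((b-a)Z(a,b),\,(b-a)T(a,b)\bigr).
\]
Here $Z$ and $T$ are analytic, $Z(a,a)=z'(a)$, and $T(a,a)=t'(a)-2\im(z(a)\overline{z'(a)})$.

If $T(a_0,a_0)\ne0$ for some $a_0$, then $d^4=(b-a)^2\bigl(T^2+(b-a)^2|Z|^4\bigr)$, and the last factor is positive near $(a_0,a_0)$. Otherwise $T=(b-a)T_1$ with $T_1$ analytic, and $z'$ never vanishes because $\gamma$ is regular. Then $d^4=(b-a)^4(|Z|^4+T_1^2)$, and the last factor is positive near the diagonal.

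So on a subarc $d^\kappa=|a-b|E$, with $\kappa=2$ in the first case and $\kappa=1$ in the second. This subarc has Hausdorff dimension $\kappa$, whence $\kappa=s$.
\end{proof}

\section{$1$-uniform measures and geodesic arcs}\label{sec:one}

The following proposition is the common step in the proofs of Theorems \ref{thmA}--\ref{thmC}.

\begin{proposition}\label{prop:parity}
Let $\mu$ be $s$-uniform on $\Heis$ or on $\C$. Let $\gamma$ be a homeomorphism from an open interval onto a relatively open subset of $M$, and assume \eqref{eq:E}. After an analytic change of parameter and restriction to a subinterval,
\[
d(\gamma(a),\gamma(b))^s=|a-b|.
\]
\end{proposition}

We show first how it gives Theorem \ref{thmA}. That geodesics of the Kor\'anyi metric are horizontal segments is known (see \cite{BFS}); it is the equality case in Cygan's proof of the triangle inequality \cite{Cyg}.

\begin{proof}[Proof of Theorem \ref{thmA}]
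By Lemma \ref{lem:dimension} and Proposition \ref{prop:parity}, there is an isometric embedding $\gamma:[0,\eps)\to M$. After a left translation, $\gamma(0)=o$. For $0<a<b<\eps$ let $p=\gamma(a)=(z,t)$ and $p'=\gamma(a)^{-1}*\gamma(b)=(w,\tau)$. By \eqref{eq:cygan},
\[
(\|p\|+\|p'\|)^2=\|p*p'\|^2\le\|p\|^2+\|p'\|^2+2|z||w|.
\]
Since $|z|\le\|p\|$ and $|w|\le\|p'\|$, we must have $|z|=a$, $|w|=b-a$ and $t=0$. Thus $\gamma$ lies in $\C\times\{0\}$ and is a Euclidean isometric embedding starting at the origin. It is therefore a horizontal segment, and Corollary \ref{cor:piece} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Normalize $c=2$. Passing to the parameter $\int^aE(u,u)\,du$ preserves the form of \eqref{eq:E} and makes $E(a,a)=1$. By the implicit function theorem, on a smaller interval the equation
\[
h\,E(a,a+h)=\rho
\]
has an analytic solution $h(a,\rho)=\rho+O(\rho^2)$. For small $\rho>0$,
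\[
M\cap B(\gamma(a),\rho^{1/s})=\gamma\bigl([a+h(a,-\rho),\,a+h(a,\rho)]\bigr).
\]
The interval on the right has length $2\rho+O(\rho^2)$, locally uniformly in $a$. Apply Lemma \ref{lem:fubini} to the image $\nu$ under $\gamma$ of Lebesgue measure on a compact subinterval. On the interior of the corresponding arc, $\nu_r\to2$ locally uniformly, so $\mu=\nu$ there. Uniformity now says that
\begin{equation}\label{eq:ends}
h(a,\rho)-h(a,-\rho)=2\rho .
\end{equation}

Suppose that $E\not\equiv1$. By analyticity,
\[
E(a,a+h)=1+\beta(a)h^n+O(h^{n+1})
\]
for some $n\ge1$ and some analytic $\beta\not\equiv0$. Since $E$ is symmetric, the same quantity equals $1+\beta(a+h)(-h)^n+O(h^{n+1})$. Hence $n$ is even. On the other hand $h(a,\rho)=\rho-\beta(a)\rho^{n+1}+O(\rho^{n+2})$, so for even $n$
\[
h(a,\rho)-h(a,-\rho)=2\rho-2\beta(a)\rho^{n+1}+O(\rho^{n+2}).
\]
This contradicts \eqref{eq:ends}.
\end{proof}

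\section{$2$-uniform measures and snowflaked arcs}\label{sec:two}

\begin{proposition}\label{prop:snow}
Let $\gamma$ be a real analytic curve in $\Heis$, defined on an open interval, with $d(\gamma(a),\gamma(b))^2=|a-b|$ for all $a,b$. Then $\gamma$ lies in an affine vertical line.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem:dimension} and Propositions \ref{prop:parity} and \ref{prop:snow}, $M$ contains a vertical segment. Apply Corollary \ref{cor:piece}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:snow}]
Write $\gamma=(z,t)$, $q=|z|^2$ and $\zeta=q+it$, all regarded as functions of $a$. Suppose that $z$ is not constant. After shifting the parameter and applying a left translation, we may assume that $\gamma(0)=o$ and $z'(0)\ne0$. Then $q$ vanishes to order exactly two at $0$, and the hypothesis with $b=0$ reads
\begin{equation}\label{eq:cone}
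q^2+t^2=a^2 .
\end{equation}
Thus $t'(0)=\pm1$. Reversing the parameter if necessary, we take $t'(0)=1$. By \eqref{eq:d4} and \eqref{eq:cone}, the identity $d(\gamma(a),\gamma(b))^4=(a-b)^2$ becomes
\begin{equation}\label{eq:kernel}
ab+3q(a)q(b)-t(a)t(b)=2\ip{(z\zeta)(a)}{z(b)}+2\ip{z(a)}{(z\zeta)(b)} .
\end{equation}

\emph{Step 1: a dimension count.} Define
\[
U=(a,\ \sqrt3\,q,\ z-z\zeta)\in\R^4,\qquad V=(t,\ z+z\zeta)\in\R^3 .
\]
Equation \eqref{eq:kernel} says that $U(a)\cdot U(b)=V(a)\cdot V(b)$. Hence $|\sum x_jU(a_j)|=|\sum x_jV(a_j)|$ for every finite real linear combination, and so $U=LV$ for a fixed linear map $L$. Consequently $a$, $q$, $t$, and the real and imaginary parts of $z$ and $z\zeta$, all lie in the span of the three components of $V$.

\emph{Step 2: a basis.} By \eqref{eq:cone}, $(a+t)(a-t)=q^2$. Thus $a+t$, $q$ and $a-t$ vanish at $0$ to orders exactly $1$, $2$ and $3$, and they form a basis of this span. Near $0$ put $f=(a+t)/2$ and $\sigma=q/(a+t)$. Then $f'(0)=1$, the function $\sigma$ is not constant, $\sigma(0)=0$, and
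\[
a+t=2f,\qquad q=2f\sigma,\qquad a-t=2f\sigma^2 .
\]
It follows that $\zeta=if(1-i\sigma)^2$, and that
\[
z=fP(\sigma),\qquad z\zeta=fR(\sigma)
\]
for complex polynomials $P,R$ of degree at most two. Note that $P(0)=z'(0)\ne0$.

\emph{Step 3: the contradiction.} Let $\bar P$ be the polynomial with conjugate coefficients. The relation $\bar z\cdot z\zeta=q\zeta$ gives the polynomial identity
\[
\bar P(\sigma)R(\sigma)=2i\sigma(1-i\sigma)^2 .
\]
Since $\bar P(0)\ne0$ and $\deg R\le2$, unique factorization yields
\[
\bar P(0)R(\sigma)=2i\sigma(1-i\sigma)^j\qquad\text{with $j=0$ or $j=1$.}
\]
For real $\sigma$, the real part of this expression is $2j\sigma^2$. Now differentiate \eqref{eq:kernel} in $b$ at $b=0$, where $q'$ and $(z\zeta)'$ vanish. We get
\[
2f\sigma^2=a-t=2\ip{z\zeta}{z'(0)}=2f\re\bigl(\bar P(0)R(\sigma)\bigr)=4jf\sigma^2 .
\]
Hence $j=\tfrac12$, which is impossible.
\end{proof}

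\section{$3$-uniform measures and vertically ruled surfaces}\label{sec:ruled}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion follows from Lemmas \ref{lem:analytic}, \ref{lem:patch} and \ref{lem:dimension}. For the second we assume only that
\begin{equation}\label{eq:ruled}
\text{the nondegenerate vertical segments contained in $M$ have dense union in $M$.}
\end{equation}
By Lemma \ref{lem:analytic}, each such segment extends to a vertical line in $M$. Since $M$ is closed, $M=N\times\R$ for a closed set $N\subset\C$.

Every vertical translate of $\mu$ is $3$-uniform with the same support and constant, so it equals $\mu$ by Corollary \ref{cor:unique}. Therefore $d\mu=d\tilde\mu(w)\,d\tau$ for a Radon measure $\tilde\mu$ on $\C$ with support $N$. Integrating in $\tau$ gives, for $z\in N$,
\[
C\lambda^{-3/4}=F_\lambda(z,0)=\sqrt{\pi/\lambda}\int e^{-\lambda|z-w|^4}\,d\tilde\mu(w)\qquad(\lambda>0).
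\]
By uniqueness of the Laplace transform, $\tilde\mu$ is $1$-uniform in the Euclidean plane.

A patch of $M$ is a surface tangent to the vertical direction. Slicing it by a plane $\{t=t_0\}$ gives a regular analytic arc that is relatively open in $N$. Such an arc satisfies \eqref{eq:E} locally, with $s=1$ and the Euclidean distance. By Proposition \ref{prop:parity}, $N$ contains an isometric copy of an interval, that is, a line segment. So $M$ contains an open piece of a vertical plane, and Corollary \ref{cor:piece} applies.
\end{proof}

\section{$3$-uniform measures and quadrics}\label{sec:general}

In this section $s=3$. Let $\cQ$ be the seven-dimensional space of polynomials $u(z)+\beta t$, where $\beta\in\R$ and $u$ is a real polynomial on $\R^2$ of degree at most two. This space is invariant under left translations. The first proposition below is a case of \cite[Theorem 1.4]{Mer}, and the second comes from \cite{CMT}.

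\begin{proposition}\label{prop:quadric}
Some nonzero element of $\cQ$ vanishes on $M$.
\end{proposition}

\begin{proposition}\label{prop:graph}
$M$ is not a graph $\{t=u(z)\}$ with $u$ a polynomial of degree at most two.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $u(z)+\beta t$ be given by Proposition \ref{prop:quadric}. If $\beta\ne0$, its zero set is a graph, and any patch is an open subset of this graph. By Lemma \ref{lem:analytic}, $M$ is then the whole graph, contrary to Proposition \ref{prop:graph}.

So $\beta=0$, and the projection of $M$ to $\C$ has empty interior. Every patch is therefore everywhere tangent to the vertical direction, and is a union of vertical segments. Patches have dense union in $M$, so \eqref{eq:ruled} holds and Section \ref{sec:ruled} applies.
\end{proof}

As in \cite{Mer}, the quadric comes from the second order part of $F_\lambda$ as $\lambda\to0$, and a trace computation shows that it is nontrivial.

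\begin{proof}[Proof of Proposition \ref{prop:quadric}]
Assume that $o\in M$ and that the assertion fails. Let $P_\lambda\in\cQ$ consist of the terms of weighted degree $1$ and $2$ in the Taylor series of $F_\lambda$ at $o$, where $t$ has weight $2$.

We have $F_\lambda(p)=\lambda^{-3/4}\tilde F(\delta_{\lambda^{1/4}}p)$, where $\tilde F$ is the function $F_1$ of a rescaled $3$-uniform measure with the same constant $c$. By the proof of Lemma \ref{lem:analytic}, the derivatives of $\tilde F$ have local bounds independent of $\lambda$. So, for fixed $p$,
\[
F_\lambda(p)-F_\lambda(o)=P_\lambda(p)+O(1)\qquad\text{as $\lambda\to0$.}
\]
The left side vanishes on $M$. By assumption, an element of $\cQ$ is determined by its values at a suitable finite subset of $M$. Hence the coefficients of $P_\lambda$ stay bounded.

Put $m(\lambda)=\int|w|^2e^{-\lambda|\eta|^2}d\mu$. By \eqref{eq:d4}, the Laplacian of $F_\lambda$ in the variable $z$ at $o$ is
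\[
\int\bigl(16\lambda^2|\eta|^2-24\lambda\bigr)|w|^2e^{-\lambda|\eta|^2}d\mu=-16\lambda^{1/2}\bigl(\lambda^{3/2}m(\lambda)\bigr)'.
\]
Thus $(\lambda^{3/2}m)'=O(\lambda^{-1/2})$. Also $m=O(\lambda^{-5/4})$, because $|w|^2\le|\eta|$, and so $\lambda^{3/2}m\to0$. Integrating from $0$ gives $m=O(\lambda^{-1})$. With $\lambda=r^{-4}$, this shows that $\int_{B(o,r)}|w|^2d\mu=O(r^4)$ as $r\to\infty$.

Fix $0<\eps<1$. The part of $B(o,r)$ where $|w|>\eps r$ has measure $O(\eps^{-2}r^2)$. The rest is covered by $O(\eps^{-2})$ balls of radius $2\eps r$ centered on the vertical axis, so it has measure $O(\eps r^3)$. For small $\eps$ and large $r$ this contradicts $\mu(B(o,r))=cr^3$.
\end{proof}

Equation \eqref{eq:kh} below appears in \cite{CMT}, where it is obtained from a general curvature equation and its algebraic form is credited to Merlo. We derive it directly. The final comparison of densities also follows \cite{CMT}.

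\begin{proof}[Proof of Proposition \ref{prop:graph}]
Suppose that $M$ is such a graph, and let $\ip{Sz}z$, with $S$ symmetric, be the quadratic part of $u$. Put $n(z)=\nabla u(z)+2iz$. The linear part of $n$ is $A=2(S+i)$, which is nonzero because multiplication by $i$ is not symmetric. For $p_z=(z,u(z))$ we have
\[
p_z^{-1}*p_{z+w}=\bigl(w,\ \ip{n(z)}w+\ip{Sw}w\bigr).
\]
Let $\nu$ be the image of $|n(z)|\,dz$ under $z\mapsto p_z$. Take the function $g$ of Lemma \ref{lem:fubini} to be smooth, with $g(0)>0$. Replacing $w$ by $rw$ shows that $\nu_r(p_z)=\Phi(n(z)/r)$, where
\[
\Phi(b)=\int_{\C} g\Bigl(|w|^4+\bigl(\ip bw+\ip{Sw}w\bigr)^2\Bigr)\,|b+Aw|\,dw .
\]

\emph{Step 1: $\Phi$ at infinity.} Let $b=e/\eps$ with $|e|=1$, and put
\[
\alpha=\ip{Se}e,\qquad h=\ip{Se}{ie},\qquad k=\ip{S(ie)}{ie}.
\]
Write $w=(\eps\xi+iy)e$ with $\xi,y\in\R$, and let
\[
\tau=\ip bw+\ip{Sw}w=\xi+ky^2+2h\eps\xi y+\alpha\eps^2\xi^2 .
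\]
On the support of the integrand $w$ and $\tau$ are bounded, hence so are $\xi$ and $y$, uniformly in $e$ and $\eps$. For small $\eps$ we may therefore use $(\tau,y)$ as coordinates. In the basis $e,ie$, the vector $\eps(b+Aw)$ has components $\partial_\xi\tau-2\eps y$ and $2k\eps y+O(\eps^2)$. Consequently
\begin{align*}
|b+Aw|\,dw&=\bigl(1-2\eps y+(4h+2k^2)\eps^2y^2+O(\eps^3)\bigr)\,d\tau\,dy,\\
|w|^4&=y^4+2\eps^2y^2(\tau-ky^2)^2+O(\eps^3).
\end{align*}
In the following integrals over $\R^2$, both $g$ and $g'$ are evaluated at $y^4+\tau^2$. Set $\Phi_\infty=\iint g$ and $I=\iint y^2g>0$. Integration by parts gives $\iint2y^2\tau^2g'=-I$ and $\iint2y^6g'=-\frac32I$, while terms odd in $y$ or $\tau$ integrate to zero. Hence, uniformly in $e$,
\begin{equation}\label{eq:Phi}
\Phi(e/\eps)=\Phi_\infty+\tfrac12I\,(k^2+8h-2)\,\eps^2+O(\eps^3).
\end{equation}

\emph{Step 2: identifying the measure.} In particular $\Phi$ is bounded. As $r\to0$, the functions $\nu_r$ tend to $\Phi_\infty>0$ where $n\ne0$, and to $\Phi(0)>0$ where $n=0$. By Lemma \ref{lem:fubini}, this limit is the density of $c_g\nu$ with respect to $\mu$. The set where $n=0$ is $\nu$-null, hence $\mu$-null. So $\nu$ is a multiple of $\mu$, and $\nu_r=\Phi_\infty$ on $M$ for every $r$. This has two consequences. First, the constant in \eqref{eq:uniform} for $\nu$ is the area of $\{y^4+\tau^2\le1\}$, namely
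\[
\omega=4\int_0^1\sqrt{1-y^4}\,dy>4\int_0^1(1-y^4)\,dy=\tfrac{16}5 .
\]
Second, by \eqref{eq:Phi},
\begin{equation}\label{eq:kh}
k^2+8h=2
\end{equation}
whenever $e=n(z)/|n(z)|$. Letting $z\to\infty$, we see that \eqref{eq:kh} holds for every unit vector $e$ in the range of $A$.

\emph{Step 3: the contradiction.} If $A$ has rank one and $e$ spans its range, then $0=\ip{Ae}{ie}=2h+2$ and $0=\ip{A(ie)}{ie}=2k$, which violates \eqref{eq:kh}. So $A$ is invertible, and \eqref{eq:kh} holds for every unit vector $e$.

Eigenvectors of $S$ have $h=0$, so both eigenvalues are $\pm\sqrt2$. If their signs differed, some $e$ would have $k=0$ and $|h|=\sqrt2$, again violating \eqref{eq:kh}. Thus $S=\pm\sqrt2\,\mathrm{Id}$. At the point $z$ where $n(z)=0$, we obtain
\[
\omega=\nu(B(p_z,1))=\int_{3|w|^4\le1}2\sqrt3\,|w|\,dw=4\pi\,3^{-5/4}.
\]
This is less than $16/5$, because $\pi^4<98<3^5(4/5)^4$. The contradiction completes the proof.
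\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} Z. M. Balogh, K. F\"assler and H. Sobrino, \emph{Isometric embeddings into Heisenberg groups}, Geom. Dedicata \textbf{195} (2018), 163--192.

\bibitem{Bat} D. Bate, \emph{A counterexample to the Hausdorff density conjecture for metric spaces}, arXiv:2501.05920.

\bibitem{CMT} V. Chousionis, V. Magnani and J. T. Tyson, \emph{On uniform measures in the Heisenberg group}, Adv. Math. \textbf{363} (2020), 106980; arXiv:1808.01130.

\bibitem{CT} V. Chousionis and J. T. Tyson, \emph{Marstrand's density theorem in the Heisenberg group}, Bull. Lond. Math. Soc. \textbf{47} (2015), 771--788.

\bibitem{Chr} J. P. R. Christensen, \emph{On some measures analogous to Haar measure}, Math. Scand. \textbf{26} (1970), 103--106.

\bibitem{Cyg} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

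\bibitem{Gro} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in Sub-Riemannian Geometry, Progr. Math. \textbf{144}, Birkh\"auser, Basel, 1996, 79--323.

\bibitem{KiP} B. Kirchheim and D. Preiss, \emph{Uniformly distributed measures in Euclidean spaces}, Math. Scand. \textbf{90} (2002), 152--160.

\bibitem{KoP} O. Kowalski and D. Preiss, \emph{Besicovitch-type properties of measures and submanifolds}, J. Reine Angew. Math. \textbf{379} (1987), 115--151.

\bibitem{LP} P. Laurain and M. Petrache, \emph{Classification of uniformly distributed measures of dimension $1$ in general codimension}, arXiv:1905.09601.

\bibitem{Mar} J. M. Marstrand, \emph{The $(\varphi,s)$ regular subsets of $n$-space}, Trans. Amer. Math. Soc. \textbf{113} (1964), 369--392.

\bibitem{Mer} A. Merlo, \emph{Geometry of $1$-codimensional measures in Heisenberg groups}, Invent. Math. \textbf{227} (2022), 27--148; arXiv:1908.11639.

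\bibitem{Pre} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\end{thebibliography}

\end{document}
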